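\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\drb}{\delta^{\mathrm{rb}}}

\title{Sharp thresholds for rainbow oriented cycles\\ in arbitrarily colored perturbed digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krueger and Staudinger showed that a dense digraph with linearly many random arcs added, colored uniformly with $n$ colors, contains rainbow copies of all oriented cycles with high probability. We allow the initial digraph to be sparse and adversarially colored, and we find the required average degree of the random digraph up to an additive $o(1)$. Let $d\to\infty$ and $d=o(n)$. If every vertex has rainbow out- and in-stars of size $d$ and every color has a matching of size $d$, the threshold is $\log(3n/d)$. For uniform colorings and minimum semi-degree $d$, it is $\log(n/d)$ when $d/\sqrt n\to\infty$ and $\log(3n/2d)$ when $d/\sqrt n\to0$. With no initial digraph, we obtain a hitting time theorem.
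\end{abstract}

\section{Introduction}

A spanning cycle in an $n$-vertex graph can be forced by minimum degree $n/2$, or made likely by placing about $\frac12 n\log n$ edges at random. Bohman, Frieze, and Martin~\cite{BFM} found that a little of each is enough. If $\delta(G_0)\ge\alpha n$ and $C$ is large in terms of $\alpha$, then the \emph{randomly perturbed graph} $G_0\cup G(n,C/n)$ has a spanning cycle with high probability (w.h.p.). Hahn-Klimroth, Maesaka, Mogge, Mohr, and Parczyk~\cite{HKMMMP} treated $\alpha=o(1)$, and Ma and Yan~\cite{MY} recently obtained the asymptotically optimal $C=(1+o(1))\log(1/\alpha)$ in that range.

\subsection{Spanning cycles in directed graphs}

In a digraph one can ask for all orientations of a cycle at once. Montgomery~\cite{Mont} proved that w.h.p.\ the random digraph process contains every oriented spanning cycle once all in- and out-degrees are positive. Araujo, Balogh, Krueger, Piga, and Treglown~\cite{ABKPT} proved the perturbed counterpart: if $D_0$ has minimum semi-degree $\delta^0(D_0)\ge\alpha n$ and $C$ is large, then w.h.p.\ $D_0\cup D(n,C/n)$ contains all oriented cycles of all lengths.

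\subsection{Rainbow spanning cycles}

A colored digraph is \emph{rainbow} if no color is repeated. We always use exactly $n$ colors, so a rainbow spanning cycle must use all of them. In uniformly colored random graphs and digraphs, such a cycle appears at density $O(\log n/n)$ by work of Bal and Frieze~\cite{BF} and Ferber~\cite{Ferber}. Katsamaktsis, Letzter, and Sgueglia~\cite{KLS} found a consistently oriented one in uniformly colored perturbed digraphs. See~\cite{Trans} for related results on perturbed systems of undirected graphs.

Call a colored digraph \emph{universal} if it contains a rainbow copy of every oriented cycle of length between $2$ and $n$. The cycle of length $2$ is a pair of opposite arcs.

\begin{thm}[Krueger, Staudinger~\cite{KS}]\label{thm:KS}
Given $\alpha>0$, let $C$ be sufficiently large. If $\delta^0(D_0)\ge\alpha n$, then $D_0\cup D(n,C/n)$, colored uniformly with $n$ colors, is universal w.h.p.
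\end{thm}

Our main result needs neither linear degrees nor a random coloring of $D_0$, and it gives the sharp value of $C$. Let the \emph{rainbow degree} $\drb(D_0)$ be the largest $d$ such that every vertex is the center of a rainbow out-star and of a rainbow in-star with $d$ leaves, and each of the $n$ color classes contains a matching of size $d$. Here $D_0$ may have parallel arcs of different colors. Let $R(p)$ be $D(n,p)$ with a uniformly random coloring. In $D_0\cup R(p)$, every arc keeps its color.

\begin{thm}\label{thm:main}
For every $\eta>0$ there is $\alpha_0>0$ such that the following hold whenever $d\to\infty$ and $d\le\alpha_0n$.
\begin{enumerate}[label=(\roman*)]
\item If $np\ge\log(3n/d)+\eta$ and $\drb(D_0)\ge d$, then $D_0\cup R(p)$ is universal w.h.p.
\item If $np\le\log(3n/d)-\eta$, then for some $D_0$ with $\drb(D_0)\ge d$, w.h.p.\ $D_0\cup R(p)$ has no consistently oriented rainbow spanning cycle.
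\end{enumerate}
\end{thm}

In the model of Theorem~\ref{thm:KS} the threshold is lower, and it changes at $d\approx\sqrt n$.

\begin{thm}\label{thm:uniform}
For every $\eta>0$ there is $\alpha_0>0$ such that the following hold whenever $d\to\infty$ and $d\le\alpha_0n$. Let $\delta^0(D_0)\ge d$, and color $D=D_0\cup D(n,p)$ uniformly with $n$ colors.
\begin{enumerate}[label=(\roman*)]
\item If $np\ge\log\frac{3n}{2d}+\eta$, then $D$ is universal w.h.p. If $d/\sqrt n\to\infty$, then $np\ge\log\frac nd+\eta$ suffices.
\item Let $D_0$ be $K_{d,n-d}$ with every edge taken in both directions. If $np\le\log\frac nd-\eta$, or if $d/\sqrt n\to0$ and $np\le\log\frac{3n}{2d}-\eta$, then w.h.p.\ $D$ has no consistently oriented rainbow spanning cycle.
\end{enumerate}
\end{thm}

Taking $d=\min\{\alpha,\alpha_0\}n$ recovers Theorem~\ref{thm:KS}, and shows that the optimal constant there is $\log(1/\alpha)+o(1)$ as $\alpha\to0$. When $D_0$ is empty, we get a rainbow version of Montgomery's universality theorem. As noted in~\cite{KS}, such a version does not follow directly from the uncolored one.

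\begin{thm}\label{thm:hit}
Add the arcs of the complete digraph in a uniformly random order, with independent uniform colors. W.h.p.\ the digraph is universal as soon as all in- and out-degrees are positive and all $n$ colors have appeared.
\end{thm}

We do not determine the exact constant for a fixed $\alpha$, or in Theorem~\ref{thm:uniform} for $d=\Theta(\sqrt n)$. The example for Theorem~\ref{thm:main}(ii) has parallel arcs, and we leave open whether the constant $3$ can be lowered when they are excluded.

\paragraph{Remark.} Krueger and Staudinger point out that a color may be missing with probability about $e^{-\alpha n}$, which rules out a direct union bound over orientations. Following Montgomery~\cite{Mont}, we first condition on a likely pseudorandom event. We then show that the conditional probability of missing a given cycle is at most $e^{-3n}$.

\paragraph{Organization.} Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:res}--\ref{sec:complete} show that certain sparse structures, called frames, give all long rainbow cycles after $O(n)$ random arcs are added. Section~\ref{sec:frames} builds most of each frame from random arcs, and Section~\ref{sec:proof} finishes the proofs.

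\subsection{Notation}

The vertex set $V$ and the color set $\C$ are disjoint and have size $n$. Their members are \emph{elements}. An \emph{arc} is a triple $(u,v,c)$, directed from $u$ to $v\ne u$ and of color $c$. An \emph{edge} $(uv,c)$ is its undirected version. A colored digraph is a set of arcs. A rainbow union of disjoint paths \emph{saturates} its colors and its vertices of degree two.

There are $3n$ \emph{demands}, of three kinds. Each vertex $v$ \emph{owns} the demands $(v,\rightarrow)$ and $(v,\leftarrow)$, and each color $c$ owns the demand $c$. The arc $(u,v,c)$ \emph{serves} $(u,\rightarrow)$, $(v,\leftarrow)$ and $c$. The \emph{remainder} of an arc or edge at one of its elements is the pair formed by the other two. Thus $\drb(D)\ge d$ says that each demand is served by $d$ arcs whose remainders at the owner are pairwise disjoint.

The random digraph $\vec G(L)$ contains each arc independently with probability $L/n^2$. The random graph $G(L)$ contains each edge independently with probability $L/n^2$, and its edges may be used in either direction.

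We fix $t=480$ and $k=600t$. The other parameters satisfy
\[1/C\ll\xi\ll1/L\ll\ep\ll\beta\ll\mu\ll\gamma\ll\zeta\ll\eta,\ \nu,\ 1/k,\]
where $a\ll b$ means that $a$ is sufficiently small in terms of $b$, and $\nu$ is the absolute constant of Lemma~\ref{lem:complete}. All are constants except $C=np$, which may grow. We take $n$ large, use natural logarithms, and omit inessential rounding.

\section{Proof sketch}\label{sec:sketch}

About $3ne^{-C}$ demands are served by no arc of $R(p)$, and the thresholds come from serving these with $D_0$. Once this is done, we can put almost all elements of low degree on short disjoint paths and give every other demand a list of $k$ arcs with good expansion. We call this structure a frame.

Now fix an oriented cycle. By McDiarmid's coupling, we may treat the unexposed random arcs as undirected. We cover the short paths, and all elements with too few undirected edges, by one correctly oriented path $Q$. This division of the problem is due to Montgomery~\cite{Mont}. While building $Q$, we reserve arcs for each element whose lists are close to being used up. This idea comes from nonblocking networks~\cite{FFP,ALM}, and releasing reservations resembles the roll-back method of~\cite{DKN}.

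The main difficulty is to complete $Q$ using every remaining vertex and color exactly once. We keep a large family of rainbow spanning cycles which share a few fictitious edges, called gaps. Given random edges at the two ends of a gap and a random edge of its color, a P\'osa-type rotation removes the gap from any cycle containing two particular further edges. Those two edges are uniformly distributed. So removing a gap is as easy as making use of two new random edges.

To see that two new random edges are often useful, we reverse time and count the cycles lost when they are deleted, in the spirit of Johansson, Kahn, and Vu~\cite{JKV}. If an element runs out of random edges, we saturate it permanently with reserved edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tools}

We use the inequalities of Chernoff, Azuma, Harris, and Efron--Stein, along with the following results.

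\begin{thm}[Suen's inequality, {\cite[Theorem 3]{Janson}}]\label{thm:suen}
Let $I_i$ be indicator variables with a dependency graph $\sim$. Put $E=\sum_i\mathbb EI_i$, $\Delta=\sum_{\{i,j\}:i\sim j}\mathbb EI_iI_j$ and $\delta=\max_i\sum_{j\sim i}\mathbb EI_j$. Then $\PP(\sum I_i=0)\le\exp(-\min\{\frac{E^2}{8\Delta},\frac E{6\delta},\frac E2\})$.
\end{thm}

\begin{thm}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $G_1,\dots,G_m$ be graphs. Suppose that for each nonempty $I\subseteq[m]$, no set of at most $3(|I|-1)$ vertices meets all edges of $\bigcup_{i\in I}G_i$. Then there are pairwise disjoint edges $e_i\in G_i$, $i\in[m]$.
\end{thm}

\begin{thm}[Munh\'a Correia, Pokrovskiy, Sudakov~\cite{MPS}]\label{thm:MPS}
Let $m$ be large, and let $M_1,\dots,M_m$ be matchings, not necessarily edge-disjoint, each of size at least $m+20m^{15/16}$. Then there are pairwise disjoint edges $e_i\in M_i$, $i\in[m]$.
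\end{thm}

We also need McDiarmid's coupling~\cite{McD}, which was applied to colored digraphs in~\cite{Ferber}.

\begin{lemma}\label{lem:McD}
For any colored digraph $A$ and oriented cycle $O$, a rainbow copy of $O$ is at least as likely to exist in $A\cup\vec G(L)$ as in $A\cup G(L)$.
\end{lemma}
\begin{proof}
Replace the potential edges, one at a time, by two independent arcs. Condition on everything except the current edge. If the outcome is still undecided, then one of its two arcs suffices alone, since a rainbow cycle cannot use both. So the conditional probability is $L/n^2$ before the replacement and at least $L/n^2$ after it.
\end{proof}

\subsection{Pseudorandomness}

A colored digraph is \emph{$\ep$-joined} if it has an arc in $U\times W\times\Gamma$ whenever $U,W\subseteq V$ and $\Gamma\subseteq\C$ have size at least $\ep n$. By a union bound over at most $8^n$ triples, $\vec G(L)$ is $\ep$-joined with probability at least $1-e^{-2n}$ when $1/L\ll\ep$. The next lemma is a variant of the Long Path Lemma of~\cite{KS}.

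\begin{lemma}\label{lem:long}
Let $J$ be $\ep$-joined and $r\ge1$. Let $Y_1,Y_2,U\subseteq V$ be disjoint and $\Gamma\subseteq\C$, with $|Y_1|,|Y_2|\ge3\ep n$ and $|U|,|\Gamma|\ge r+4\ep n$. Then $J$ has a rainbow path of length $r$, of any given orientation, from $Y_1$ to $Y_2$ with interior in $U$ and colors in $\Gamma$.
\end{lemma}
\begin{proof}
Run depth-first search along the given orientation, starting from unused vertices of $Y_1$. At each move use a new color of $\Gamma$ and a new vertex of $U$, or of $Y_2$ for the last arc. Discard the last vertex if no move exists. Each discarded vertex lacked an arc to $U$, an arc from $U$, or the last arc.

If the search fails, one of these three types eventually has $\ep n$ vertices. When this first happens, at most $r+3\ep n$ vertices and at most $r+3\ep n$ colors have been used. Joinedness then gives a move from a discarded vertex, a contradiction.
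\end{proof}

A \emph{list} is a sequence of pairs of elements. We identify a list of arcs or edges at an element with the list of their remainders.

\begin{definition}[Sparse lists]
A nonempty family of $x$ lists is \emph{$(a,j)$-dense} if some set of at most $jx/a$ elements meets at least $j$ pairs in each list. A family is \emph{$(a,\gamma)$-sparse} if no subfamily of at most $\gamma n$ lists is $(a,j)$-dense for any $j\ge6$.
\end{definition}

Sparseness survives deleting or shortening lists. A family whose pairs are all disjoint is $(2,\gamma)$-sparse. The union of an $(a,\gamma)$-sparse family and an $(a',\gamma)$-sparse family is $(a+a',\gamma)$-sparse. Indeed, any $x$ of its lists include $ax/(a+a')$ from the first family or $a'x/(a+a')$ from the second.

\begin{lemma}\label{lem:sparse}
Let $\gamma\ll1/M,1/k$. Suppose the pairs in at most $2n$ lists of length at most $k+1$ are revealed in turn, and each meets any fixed set $S$ with conditional probability at most $M|S|/n$. Then w.h.p.\ the family is $(2,\gamma)$-sparse. For fixed $0<\beta\le\gamma$, with probability $1-e^{-\Omega(n)}$ it can be made so by deleting at most $\beta n$ lists.
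\end{lemma}
\begin{proof}
For $x\le2\gamma n$, the probability that some $x$ lists are $(2,j)$-dense for some $j\ge6$ is at most
\[\sum_{j=6}^{k+1}\left[\frac{2en}{x}\Big(\frac{4en}{jx}\Big)^{j/2}2^{k+1}\Big(\frac{Mjx}{n}\Big)^{j}\right]^x\le\left[O_{M,k}\Big(\frac{x^2}{n^2}\Big)\right]^x\le\Big(\frac xn\Big)^x.\]
Summing over $x$ gives the first claim. It also shows that, with probability $1-e^{-\Omega(n)}$, no such family has size between $\beta n/k$ and $2\gamma n$. For each $j$, delete a maximal $(2,j)$-dense family of size at most $\gamma n$, if there is one. A disjoint union of $(2,j)$-dense families is $(2,j)$-dense, so what remains is sparse.
\end{proof}

\begin{definition}[Frame]
A \emph{$(\beta,\gamma)$-frame} consists of
\begin{itemize}
\item a rainbow union of disjoint nontrivial oriented paths, called \emph{pieces}, with at most $\beta n$ elements in total;
\item for each demand whose owner is not saturated by the pieces, a list of $k$ arcs serving it whose remainders avoid all elements of the pieces.
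\end{itemize}
The lists must form an $(8,\gamma)$-sparse family. The frame is \emph{straight} if each piece is consistently oriented and has at most four arcs. It is \emph{bent} if each piece is alternating and has at most two arcs.
\end{definition}

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
Let $C=np\ge20$. If $C\to\infty$, then w.h.p.\ $R(0.6p)$ contains rainbow copies of all oriented cycles of length at most $\log^2n$. If $C$ is bounded and $D_0$ has arcs on $\Omega(n^2)$ ordered pairs, then the same holds in the perturbed digraphs of Theorems~\ref{thm:main} and~\ref{thm:uniform}.
\end{lemma}
\begin{proof}
Fix an oriented cycle of length $\ell\le\log^2n$. Apply Theorem~\ref{thm:suen} to the events that a given copy is present and rainbow in $R(0.6p)$, joining copies that share an arc. We have $E\ge(C/2)^\ell/(4\ell)$. The proportion of copies meeting a given one in $s$ arcs that form $r$ paths is at most $\ell^{2r}(2\ell)^r(2/n)^{s+r}$. Hence $\delta=O(E\ell^3/n^2)$ and $\Delta=O(E^2\ell^3/n)$. So some cycle with $\ell_0<\ell\le\log^2n$ is missed with probability at most
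\[o(1)+\sum_{\ell>\ell_0}2^\ell\exp\big(-(C/2)^\ell/(8\ell)\big).\]
If $C\to\infty$, take $\ell_0=1$.

If $C$ is bounded, the sum tends to zero as $\ell_0\to\infty$, so it suffices to find any one fixed cycle. Count the copies in which a specified arc lies on a pair used by $D_0$ and the others lie in $D(n,p)$. This count has mean $\Theta(n)$. Its variance is $O(n)$, since two paths sharing an arc have connected union. So w.h.p.\ a copy exists. Choose one before exposing the random colors; it is rainbow with probability $1-O(1/n)$.
\end{proof}

\section{Reservations}\label{sec:res}

Fix a $(10,\gamma)$-sparse family of lists of length $k$, where each list has an owner and each element owns at most three lists. A set $S$ \emph{threatens} $x$ if it meets at least $k/2$ pairs in some list owned by $x$. By sparseness, threatening $m\le\gamma n$ elements requires $|S|\ge km/20=30tm$. Therefore
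\begin{equation}\label{eq:threat}
\text{if $|X|\le\gamma n$ and $|S|\le13t|X|$, then $S$ threatens at most half of $X$.}
\end{equation}

\begin{definition}[Reservation]
A \emph{reservation} is a set $X$ of at most $\gamma n$ elements, with $16$ \emph{chosen} pairs from each list owned by a member of $X$. All chosen pairs must be disjoint, and $X$ must have an ordering in which no pair chosen for $x$ contains $x$ or an earlier element. Write $\overline X$ for the union of $X$ and its chosen pairs.

The reservation is \emph{closed} if $X$ contains every element threatened by $\overline X$. A set $Y\subseteq X$ \emph{generates} it if $\overline X$ threatens all of $X\setminus Y$. An \emph{extension} is a reservation $X'\supseteq X$ with the same choices on $X$, whose other chosen pairs avoid $\overline X$.
\end{definition}

Generators accumulate: if $Y$ generates $X$ and $X\cup Y'$ generates an extension $X'$, then $Y\cup Y'$ generates $X'$.

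\begin{lemma}[Reservation Lemma]\label{lem:res}
Let $X$ be a closed reservation and $Y$ a set of elements.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ generates $X$, then $|X|\le2|Y|$.
\item If $Y\subseteq X$, then $X$ has a closed restriction generated by $Y$.
\item If $|X\cup Y|\le\gamma n/6$, then $X$ has a closed extension $X'$ generated by $X\cup Y$. Moreover, $X'\setminus X$ splits into \emph{levels} $\Lambda_0,\Lambda_1,\dots$ with $|\Lambda_i|\le2^{1-i}|X\cup Y|$, such that the pairs chosen for $\Lambda_i$ avoid $\bigcup_{j\ge i}\Lambda_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from~\eqref{eq:threat}, since $|\overline X|\le97|X|$. For (b), start with $Y$ and its chosen pairs, and repeatedly add a threatened element with its chosen pairs. All added elements lie in $X$ because $X$ is closed.

For (c), start with $X^+=X\cup Y$. Each element of $X^+\setminus X$ \emph{claims} $2t$ pairs avoiding $\overline X$ from each of its lists. This is possible because $X$ is closed. Let $S$ be the union of $\overline X$, $X^+$ and the claimed pairs. While $S$ threatens an element outside $X^+$, add that element to $X^+$ and let it make its claims. We always have $|S|\le13t|X^+|$, so by~\eqref{eq:threat} the process stops with $|X^+|\le2|X\cup Y|$.

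Put $B_0=X^+\setminus X$. Let $B_{i+1}$ consist of the members of $B_i$ owning a list in which at least $t$ pairs meet $B_i$. Sparseness gives $|B_{i+1}|\le10|B_i|/t\le|B_i|/2$. In each list owned by a member of $B_i\setminus B_{i+1}$, keep $t$ claimed pairs that avoid $B_i$.

Apply Theorem~\ref{thm:haxell} to $16$ copies of each shortened list. Its hypothesis holds because meeting all pairs in $x$ of these lists takes more than $tx/10=3\cdot16x$ elements. We obtain $16$ pairs from each list, all disjoint. Order $X$ first, followed by the sets $B_i\setminus B_{i+1}$ with $i$ decreasing. This makes $X^+$ a closed extension with the required levels. Finally, apply (b).
\end{proof}

Suppose now that the lists include those of a frame. A \emph{descent} is a path $u_0\dots u_h$ whose $i$th arc is one of the arcs chosen for $u_{i-1}$. It is automatically rainbow.

\begin{lemma}\label{lem:grow}
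Let $X$ be closed, and take $r$ vertices that are not interior to pieces. Let $s\le16^hr$ and $|X|+2s+h\le\gamma n/12$. For any orientation of a path of length $h$, there is a closed extension in which $s$ distinct vertices end descents with that orientation from the given vertices. It is generated by $X$ and at most $2s+h$ further elements, and the descents use $O(s+h)$ elements in total.
\end{lemma}
\begin{proof}
Keep $\lceil s/16^{h-i}\rceil$ vertices at depth $i$. To pass to depth $i+1$, add them to the reservation by Lemma~\ref{lem:res}(c). Each then has $16$ chosen arcs in the required direction, and the other ends of all these arcs are distinct. Part (a) bounds the sizes throughout.
\end{proof}

\section{Covering paths}\label{sec:cover}

Traverse an oriented cycle $O$ and call its vertices \emph{positions}. A position \emph{fits} a frame if the next seven arcs contain a copy of each piece, traversed in either direction. If seven consecutive arcs contain no consistently oriented path of length four, then they change direction at least twice. They then contain both alternating paths of length two. So each position fits every straight frame or every bent frame.

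\begin{definition}[Rule]
A \emph{$(\beta,\nu)$-rule} assigns to each sequence $z_1,\dots,z_j$ of elements, $0\le j\le\beta n$, an undirected rainbow linear forest $F(z_1,\dots,z_j)$ with at most $\nu n$ edges. For $j\ge1$, this forest must contain $F(z_1,\dots,z_{j-1})$ and saturate $z_j$.
\end{definition}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $\ep\ll\beta\ll\gamma,\nu$. Suppose we are given
\begin{itemize}
\item a $(\beta,\gamma)$-frame $A$ and an $\ep$-joined colored digraph $J$;
\item a set $B$ of at most $3\beta n$ elements, including all elements of the pieces;
\item a list of $k$ edges at each element outside $B$, these lists being $(2,\gamma)$-sparse;
\item an oriented cycle $O$ of length $\ell\in[(1-\beta)n,n]$, at least half of whose positions fit $A$.
\end{itemize}
Then $A\cup J$ contains a rainbow copy $Q$ of a subpath of $O$, and there is a $(\beta,\nu)$-rule, with the following properties. The path $Q$ saturates $B$. Each forest of the rule consists of edges from the edge lists and a fixed path $Q^+$, obtained by subdividing an edge of $Q$ with $n-\ell$ new vertices and $n-\ell$ new colors.
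\end{lemma}
\begin{proof}
Choose $\beta\ll\mu\ll\gamma,\nu$. By averaging, number the positions from $0$ so that at least $\mu n/2$ of the first $\mu n$ fit. The arc lists and edge lists together are $(10,\gamma)$-sparse.

Apply Lemma~\ref{lem:res}(c) to the empty reservation and $B$, obtaining $X_0$ and its levels, with $|X_0|\le6\beta n$. Extend $X_0$ to include a set $Y$ of $3\mu n$ vertices outside $X_0$. From the edge list of each vertex of $Y$, take one chosen pair and call its vertex and its color \emph{spare}. The current reservation $X$ will always be a closed extension of $X_0$ that contains $Y$. It will be generated by $O(\mu n)$ elements, so the size conditions of Section~\ref{sec:res} will hold.

\medskip\noindent\emph{Parents and passages.}
Call $x$ the \emph{parent} of both elements in each pair chosen from an arc list of $x$. In each piece, call one color the \emph{root}, and make it the parent of the other elements of that piece. Every element has at most one parent, and none is its own ancestor. Spare elements have no parent, and extending $X$ gives no new parent to an element of $\overline X$.

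We cover $X_0$ in \emph{classes}. The first class consists of the roots. The others are the levels of $X_0$ in decreasing order, with the elements of pieces removed. Any parent of a member of a class lies in a piece or in an earlier class.

A \emph{passage} through a root is its piece. A passage through any other color is one of its chosen arcs, and a passage through a vertex is a path formed by two of its chosen arcs. At a fitting position, every member of a class has a passage matching a subpath of the next seven arcs.

Fix a spare vertex $q$. A rainbow path from $q$, oriented like $O$ from position $0$, is \emph{tidy} if
\begin{itemize}
\item its elements lie in $\overline X$, and it contains the parent of each of its elements that has one;
\item its last vertex is not interior to a piece and has no child on the path.
\end{itemize}
Appending a descent preserves tidiness. We start with $Q=q$ and extend it in rounds.

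\medskip\noindent\emph{One round.}
Consider the first class not contained in $Q$, and append a descent of length one to $Q$. Call the $m$ members of the class that are still off $Q$ \emph{targets}. If $m=0$, the round ends. Otherwise put $h=\lceil\log_2(n/m)\rceil$. We will cover more than $m/3$ targets.

Roots will only be covered together with their pieces. So any parent of a target lies on $Q$ and is not its last vertex. For the last vertex of $Q$, each target, and each spare vertex off $Q$, define its \emph{branch} to be the element together with its descendants. By tidiness, the branches are pairwise disjoint and meet $Q$ only in its last vertex. They contain no spare color.

A target or spare element is \emph{unused} if it is on neither $Q$ nor a step already taken in this round. A \emph{link} is an arc of $J$ with an unused spare color. A \emph{step} continues a tidy path of length $s$, following the orientation of $O$, in one of two ways.
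\begin{itemize}
\item A \emph{visit} consists of a descent, a link, a reversed descent, and a passage through an unused target. Its total length is at most $3h+8$.
\item An \emph{idle step} consists of a descent of length $h$ and a link to an unused spare vertex. It is allowed only if none of the positions $s+2h+1,\dots,s+3h+1$ fits.
\end{itemize}
A step descends from the current last vertex and then enters a new branch. It therefore produces a rainbow path, and this path is tidy.

By Lemma~\ref{lem:grow}, extend $Q$ by descents of length $m$ to get $m$ \emph{starting paths} with distinct last vertices. Run depth-first search with a stack of tidy paths. If the stack is empty, push a new starting path. If the top path has a step in some closed extension of $X$, take the step and push the longer path. In that case, update $X$ to a closed restriction of this extension, generated by the old $X$ and the elements of the step that belong to the extension. If there is no such step, discard the top path. All paths that are ever pushed have distinct last vertices. Stop once $2m/3$ visits have been made.

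\medskip\noindent\emph{Lengths.}
A maximal sequence of idle steps starting at position $s$ passes no fitting position beyond $s+2h$. So any path in this round passes $O(mh)=O(m\log(n/m))$ more fitting positions than $Q$. Within a class, $m$ drops by a factor of at least $3/2$ each round, and the bounds on the sizes of the levels decay geometrically. Summing over rounds, every path we consider passes $O(\beta\log(1/\beta)n)<\mu n/2$ fitting positions. It therefore has length less than $\mu n$.

Consequently, as long as at most $m$ paths have been discarded, the steps taken in the round have total length at most $\mu n+O(mh)$. At least $\mu n$ spare vertices and $\mu n$ spare colors then remain unused.

\medskip\noindent\emph{Few paths are discarded.}
Suppose that $\lceil m/3\rceil$ paths have been discarded before the search stops. More than $m/3$ targets are unused. Some $r\ge m/(3\cdot2^{3h+8})$ discarded paths are followed in $O$ by the same $3h+8$ directions, and $16^hr\ge n/768\ge\ep n$.

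If idle steps are allowed for these paths, Lemma~\ref{lem:grow} gives $\ep n$ ends of descents of length $h$ from them. Joinedness gives a link from one of these ends to an unused spare vertex.

Otherwise, for some $j\in[2h+1,3h+1]$, the position $j$ places after the end of each of these paths fits. Grow descents of length $j-h-1\ge h$ from the paths to $\ep n$ ends. For some $0\le i\le6$, at least $m/21$ unused targets have a passage that can start $i$ places after the fitting position. From the first vertices of these passages, grow descents of length $h+i$ to $\ep n$ ends, following $O$ backwards. Joinedness gives a link between the two sets of ends, which completes a visit.

In both cases a discarded path has a step in a closed extension of $X$. During the round, $X$ is only extended and the set of unused elements only shrinks. So this step was available when the path was discarded, a contradiction.

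Thus fewer than $m/3$ paths are discarded, and the search stops with more than $m/3$ visits on the top path. Let this path be the new $Q$. Replace $X$ by a closed restriction generated by $X_0$, $Y$, and the elements of $X$ on $Q$. The path remains tidy. This completes the round and also verifies the bound $O(\mu n)$ on generators.

\medskip\noindent\emph{The rule.}
Once $X_0$ lies on $Q$, append one more descent of length one. Neither end of $Q$ is in $X_0$, so $Q$ saturates $X_0$. Form $Q^+$ using spare vertices and colors off $Q$.

Process the elements $x\in X\setminus X_0$ in the order of the reservation. Add as many non-spare chosen edges from the edge list of $x$ as are needed to saturate $x$; at most two are needed. The remainder of each such edge avoids $X_0$, all other chosen pairs, $x$, and all earlier elements. It therefore avoids the current forest. So we get a rainbow linear forest $F(\emptyset)$ which saturates $X$ and has all its elements in $\overline X$.

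Given the next element $z_j$, extend $X$ to contain it by Lemma~\ref{lem:res}(c), and process the new elements in the same way. By part (a), the forests have $O(\mu n)\le\nu n$ edges for all $j\le\beta n$.
\end{proof}

\section{Completing the cycle}\label{sec:complete}

A \emph{global sample} is a uniform triple in $V\times V\times\C$. A \emph{sample at} a vertex is a uniform triple with that first coordinate, and a sample at a color is a uniform triple with that last coordinate. We regard a sample $(u,v,c)$ as the edge $(uv,c)$, which is useless if $u=v$.

\begin{lemma}[Completion Lemma]\label{lem:complete}
There are absolute constants $\lambda,\nu>0$ such that the following holds for large $n$. Fix a $(\beta,\nu)$-rule. Independently take $3\lambda n$ global samples and $T\ge3\lambda/\beta$ samples at each element. With probability at least $1-e^{-n}$, some forest of the rule extends to a rainbow spanning cycle using only global samples and samples at elements not saturated by $F(\emptyset)$.
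\end{lemma}
\begin{proof}
Put $\kappa=1/16000$ and $\rho=\kappa^2/20$. Choose $\nu\ll1/\lambda\ll\rho$, and put $\theta=\lambda^{-1/4}$ and $N=\lambda n$. For $0\le s\le N$, let $H_s$ consist of the first $N+2s$ global samples, with repeats distinguished.

A \emph{completion} of a collection $P$ of edges in $H$ is a set of $n-|P|$ samples from $H$ that forms a rainbow spanning cycle with $P$. Let $\Phi(H,P)$ be the number of completions. It is zero if $P$ has a loop or a repeated edge.

\medskip\noindent\emph{The initial state.}
We first define a fixed family $\mathcal P$. For sets $U,W\subseteq V$ of size $\theta n$, fix $n^3$ bijections $U\to W$ such that each bijection $W\to U$ composes with one of them to a cyclic permutation. Random bijections work, since $(\theta n)!\,(1-1/(\theta n))^{n^3}<1$. For each $\Gamma\subseteq\C$ of size $\theta n$, color the pairs of each bijection with distinct colors from $\Gamma$. Let $\mathcal P$ consist of all the resulting collections of edges, so that $|\mathcal P|\le8^nn^3\le9^n$.

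By the Chernoff bound, with probability at least $1-e^{-2n}$, any sets $U,W,\Gamma$ of size at least $\theta n/3$ have at least $\lambda|U||W||\Gamma|/(2n^2)$ samples of $H_0$ in $U\times W\times\Gamma$. Assume this holds; otherwise we declare failure.

Build a spanning rainbow union of directed paths, one arc at a time. When there are $r>\theta n$ paths, join an end in one half of the paths to a start in the other half, using one of the $r$ unused colors. There are at least $\lambda r^3/(10n^2)$ choices. So the number of resulting sets of samples with $\theta n$ paths is at least
\[\frac1{(n-\theta n)!}\prod_{r=\theta n+1}^n\frac{\lambda r^3}{10n^2}\ge\Big(\frac\lambda{10}\Big)^{n-\theta n}e^{-3n}\ge\Big(\frac\lambda{220}\Big)^n.\]
Each of them completes a member of $\mathcal P$. We can therefore choose $P\in\mathcal P$ with
\[\Phi(H_0,P)\ge(\lambda/2000)^n=(8\kappa\lambda)^n.\]
Mark its edges as \emph{gaps}. We will modify $P$ while maintaining a forest $F\subseteq P$ of non-gaps, initially empty. There are two operations.

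\medskip\noindent\emph{Insertions.}
Let $F+e$ be a rainbow linear forest with at most $\nu n$ edges. The \emph{pivots} are the color of $e$ and the ends of the two paths of $F$, possibly trivial, that $e$ joins. Take a completion of $P$ in the current $H_s$. From its cycle delete every edge outside $F$ that contains a pivot; there are at most five. Add $e$, and close the resulting linear forest to a rainbow spanning cycle with at most four new gaps. The deleted edges and the new gaps form the \emph{record} of this completion.

Let $\deg(w)$ be the number of global samples containing $w$. The new gaps use only elements of the deleted edges. So, for an absolute constant $K$, the number of possible records is at most
\begin{equation}\label{eq:records}
K\prod_w(1+\deg(w))^2,
\end{equation}
where $w$ runs over the pivots not saturated by $P$. Take the most common record. Remove its deleted edges from $P$, add $e$ and its new gaps to $P$, and add $e$ to $F$. This divides $\Phi$ by at most~\eqref{eq:records}.

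Afterwards $P$ saturates all pivots, and neither of our operations makes a saturated element unsaturated. So each $w$ occurs in~\eqref{eq:records} at most once during the whole process. There are at most $\nu n$ insertions, and $\sum_w(1+\deg(w))\le10\lambda n$. By the AM--GM inequality, the product of~\eqref{eq:records} over all insertions is at most
\begin{equation}\label{eq:total}
K^{\nu n}(2\lambda/\nu)^{10\nu n}\le2^{n/2}.
\end{equation}

\medskip\noindent\emph{Trials.}
Let $(xy,c)$ be the first gap in some fixed ordering, with its ends also named in a fixed order. For a pair of triples $g=((a,b,c_1),(u,v,c_2))$, put
\[P[g]=P-(xy,c)+(xa,c_1)+(yb,c_2)+(uv,c).\]
Say that $g$ is \emph{useful} at time $s$ if $\Phi(H_s,P[g])\ge\Phi(H_s,P)/(2\lambda^4)$. In trial $s$, take the next samples $(x,a,c_1)$, $(y,b,c_2)$ and $(u,v,c)$ at $x$, $y$ and $c$, and form $g$ from them. If $g$ is useful, the trial \emph{succeeds} and we replace $P$ by $P[g]$. The three new edges are not gaps.

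\medskip\noindent\emph{The process.}
Insert the edges of $F(\emptyset)$ one at a time. Then perform trials $s=0,1,\dots,N-1$, stopping if no gap remains. Whenever an element has used all its samples, give it to the rule and insert the new edges of the forest. At most $3N/T\le\beta n$ elements are treated in this way. An element saturated by $F$ lies in no gap, so the samples we need are always available.

At most $\theta n+4\nu n\le2\theta n$ gaps are ever created, and so at most $2\theta n$ trials succeed. Since $(2\lambda^4)^{2\theta n}\le2^{n/2}$, the bound~\eqref{eq:total} shows that at all times
\begin{equation}\label{eq:many}
\Phi(H_s,P)\ge(4\kappa\lambda)^n.
\end{equation}
If no gap remains, any completion gives the required cycle. It remains to show that the process is unlikely to perform all $N$ trials.

Let $f_s$ be the ordered pair of samples in $H_{s+1}\setminus H_s$. Given the history before trial $s$, both $f_s$ and the pair $g$ of that trial are uniform on $(V\times V\times\C)^2$. So they are equally likely to be useful. Apply Azuma's inequality to the differences of the two indicators, and note that $2\theta n\le\rho N/4$. Except with probability $e^{-\rho^2N/32}$, either the process stops early or at most $\rho N/2$ of the pairs $f_s$ are useful. We show that performing $N$ trials with so few useful $f_s$ is also unlikely.

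\medskip\noindent\emph{Reversing time.}
We need a counting fact. Consider a family of more than $(3\kappa\lambda)^n$ sets, each consisting of at most $n$ global samples. Call a sample \emph{popular} if it lies in at least a $\lambda^{-2}$ fraction of the sets. Then at least $\kappa\lambda n$ samples are popular. Indeed, by Markov's inequality at least half of the sets contain at most $6n/\lambda$ unpopular samples. With fewer popular samples, the family would therefore have size at most
\[2(e\kappa\lambda)^n(e\lambda^2/2)^{6n/\lambda}\le(3\kappa\lambda)^n.\]

Now condition on all samples at elements and on the multiset of edges given by the global samples. The order of the global samples and the order of the ends within each sample remain uniformly random. The sequence of states, meaning the sets $P$ with their gaps marked, is determined by the initial $P$, the set of successful trials, and the records. Given the first two, the possible sequences form a tree. The product of the branching numbers along any branch is bounded by~\eqref{eq:total}, so this tree has at most $2^{n/2}$ leaves. Hence there are at most
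\[9^n\cdot\Big(\frac{e\lambda}{2\theta}\Big)^{2\theta n}\cdot2^{n/2}\le18^n\]
possible sequences.

Fix one such sequence $P_0,\dots,P_{N-1}$, where $P_s$ is the state before trial $s$. Without conditioning on its occurrence, reveal $f_{N-1},f_{N-2},\dots$ in this order. Just before $f_s$ is revealed, $H_{s+1}$ is known as a multiset. The pair $f_s$ is a uniform ordered pair of distinct members of it, with randomly ordered ends.

Suppose that $\Phi(H_{s+1},P_s)\ge(4\kappa\lambda)^n$. Apply the counting fact to the completions, and then to those containing a given popular sample. We find at least $\kappa\lambda n(\kappa\lambda n-1)$ ordered pairs of samples $(ab,c_1),(uv,c_2)$ that lie together in at least a $\lambda^{-4}$ fraction of the completions. Let $(xy,c)$ be the first gap of $P_s$. For one of the two orders of $a,b$, at least half of the corresponding cycles read $x,y,\dots,a,b,\dots,x$, where possibly $a=y$ or $b=x$.

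In each such cycle, replace $xy$ and $ab$ by $(xa,c_1)$ and $(yb,c_2)$, and give $uv$ the color $c$. The result is again a rainbow spanning cycle. Thus, if $f_s$ is this pair with this order of $a,b$, then
\[\Phi(H_s,P_s[f_s])\ge\frac{\Phi(H_{s+1},P_s)}{2\lambda^4}\ge\frac{\Phi(H_s,P_s)}{2\lambda^4}.\]
So $f_s$ is useful for $P_s$ with conditional probability at least $\kappa\lambda n(\kappa\lambda n-1)/(2(3\lambda n)^2)\ge\rho$.

Call $s$ \emph{good} if $\Phi(H_{s+1},P_s)<(4\kappa\lambda)^n$ or $f_s$ is useful for $P_s$. By Azuma's inequality, more than $\rho N/2$ indices are good except with probability $e^{-\rho^2N/8}$. Take a union bound over the sequences. For the sequence that actually occurs, \eqref{eq:many} shows that $f_s$ is useful whenever $s$ is good. The total failure probability is at most
\[e^{-2n}+e^{-\rho^2N/32}+18^ne^{-\rho^2N/8}\le e^{-n}.\qedhere\]
\end{proof}

\begin{thm}\label{thm:frame}
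Let $1/L\ll\beta\ll\gamma$, and let $A$ contain a straight and a bent $(\beta,\gamma)$-frame. With probability at least $1-e^{-n}$, the digraph $A\cup\vec G(L)$ contains rainbow copies of all oriented cycles of length between $\log^2n$ and $n$.
\end{thm}
\begin{proof}
We may assume that $\gamma$ is small enough for Lemma~\ref{lem:sparse} with $M=2$. Choose $1/L\ll1/L'\ll\ep\ll\beta$. Expose a copy $J$ of $\vec G(L')$, which is $\ep$-joined except with probability $e^{-2n}$. Fix such a $J$, and let $O$ be an oriented cycle of length $\ell$.

Suppose that $\log^2n\le\ell\le(1-\beta)n$. In either frame, reserve a vertex outside the pieces, and use two of its chosen arcs as two consecutive arcs of $O$. By Lemma~\ref{lem:grow}, continue each of them by descents of length $\lceil\log n\rceil$ to $3\ep n$ ends. The two trees are disjoint, their union is rainbow, and they use $O(\ep n)$ elements. Lemma~\ref{lem:long} joins the two sets of ends through the remaining elements, giving a rainbow copy of $O$.

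Suppose now that $\ell>(1-\beta)n$, and use a frame that fits at least half of the positions. Put $T=\lceil3\lambda/\beta\rceil$. Generate infinite sequences of samples, and retain the first $\mathrm{Po}(4\lambda n)$ global samples and the first $\mathrm{Po}(2(k+T))$ samples at each element. The Poisson variables are independent of each other and of the samples. Distinct edges are retained independently, each with probability at most $L'/n^2$. So the retained edges can be coupled inside $G(L')$.

The first $k$ samples at an element form its edge list. Let $B$ consist of the elements of the pieces, the owners of the lists deleted in Lemma~\ref{lem:sparse}, and the elements with fewer than $k+T$ retained samples or with a loop in their list. With probability $1-e^{-\Omega(n)}$, we have $|B|\le3\beta n$ and at least $3\lambda n$ global samples are retained.

Apply Lemma~\ref{lem:cover}. The resulting rule is independent of the values of the global samples and of the next $T$ samples at each element. So, with probability at least $1-e^{-n}$, Lemma~\ref{lem:complete} gives a rainbow spanning cycle containing $Q^+$. Since $Q$ saturates $B$, all its other edges are retained. Replacing $Q^+$ by $Q$ and orienting the other edges gives a rainbow copy of $O$.

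By Lemma~\ref{lem:McD}, $A\cup J\cup\vec G(L')$ misses $O$ with probability at most $e^{-cn}$, where $c>0$ does not depend on $A$, $J$ or $O$. Using $\lceil3/c\rceil$ independent copies of $\vec G(L')$ reduces this to $e^{-3n}$. These copies and $J$ fit inside $\vec G(L)$, and there are at most $2^{n+1}$ oriented cycles to consider.
\end{proof}

\section{Finding frames}\label{sec:frames}

Give each ordered pair of distinct vertices an independent uniform color and an independent uniform \emph{time} in $[0,1]$. Let $R(q)$ consist of the arcs with time at most $q$. Let $p=C/n$, where $C\le1.1\log n$ is large as in our hierarchy. Independently choose a uniformly random set $W$ of $\zeta n$ vertices and $\zeta n$ colors. A demand is
\begin{itemize}
\item \emph{empty} if no arc of $R(p)$ serves it;
\item \emph{low} if at most $k$ arcs of $R(0.6p)$ serve it;
\item \emph{poor} if at most $k$ arcs of $R(0.6p)$ serve it with remainder inside $W$.
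\end{itemize}
An element is \emph{low} if it owns a low demand. Let $R^*$ consist of $R(0.6p)$ and the arcs of $R(p)$ that contain a low element.

A \emph{route} from $x_0$ is a sequence $x_0,e_1,x_1,\dots,e_r,x_r$ with $0\le r\le2$, where the $e_i$ are distinct arcs of $R^*$, the elements $x_{i-1},x_i\in e_i$ are distinct, and $x_r$ is low. An element is \emph{crowded} if it starts two different routes or owns two low demands. A \emph{center} is a low element that is not crowded.

The \emph{stub} of a center consists of the earliest arc serving its low demand, unless that demand is empty. For a vertex center, it also includes the two earliest arcs serving its other demand. The only route from a center is the trivial one. Hence the remainders of all stub arcs are pairwise disjoint and contain no low element.

For each demand that is not low, select $k+1$ arcs of $R(0.6p)$ serving it, preferring those with remainder inside $W$ and breaking ties at random. Suppose its owner is neither low nor crowded. Any selected arc whose remainder meets a center or a stub begins a route, so there is at most one such arc. Dropping it, or a random arc if there is none, leaves a list of $k$ arcs. Call these the \emph{random lists}.

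Let $Z$ be the union of $W$, the low and crowded elements, the elements of the stubs, and the remainders in the random lists.

\begin{lemma}\label{lem:counts}
W.h.p.\ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $ne^{-C}\to\infty$, there are $(1+o(1))ne^{-C}$ empty demands of each kind.
\item At most $\zeta ne^{-C}/k$ elements are crowded.
\item At most $\xi n/(10k)$ demands are poor, and $|Z\setminus W|\le\xi n$.
\item The random lists are $(6,\gamma)$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
A demand is empty with probability $(1+o(1))e^{-C}$. For two demands of the same kind, these events are independent or negatively correlated. So (a) follows from Chebyshev's inequality.

Condition on the presence of at most four given arcs in $R(p)$. By the Chernoff bound, a given demand is low with probability at most $C^{O(1)}e^{-0.6C}$. Counting the arcs that serve either of two given demands shows that both are low with probability at most $C^{O(1)}e^{-1.2C}$. Two routes from one element use $a\le4$ arcs spanning at most $2a+1$ elements. If they end at the same element, the incidence graph of these arcs contains a cycle, and they span at most $2a$ elements. Each arc has probability $C/n^2$. So the expected number of crowded elements is at most
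\[C^{O(1)}\big(ne^{-1.2C}+e^{-0.6C}\big).\]
The expected number of poor demands is at most $C^{O(1)}ne^{-\zeta^2C/2}$.

By passing to subsequences, we may assume that $C\to\infty$ or that $C$ is bounded. In the first case Markov's inequality gives both counts, since the displayed expression is $o(\max\{1,ne^{-C}\})$. In the second case, both properties depend only on the arcs of $R(p)$ within bounded distance of the element concerned. The sizes of such neighborhoods have bounded moments, and resampling a pair changes $R(p)$ with probability $O(1/n)$. The Efron--Stein inequality gives variance $O(n)$ for both counts, and Chebyshev's inequality applies. Apart from the crowded elements, $Z\setminus W$ has at most $2k+9$ elements per poor demand. This proves (b) and (c).

For (d), fix one kind of demand. Condition on $W$ and, for each demand of this kind, on the numbers of arcs of $R(0.6p)$ serving it with remainder inside $W$ and not inside $W$. Reveal the selected arcs in turn. By symmetry, each remainder meets a fixed set $S$ with conditional probability at most $3|S|/(\zeta^2n)$. Apply Lemma~\ref{lem:sparse} to each of the three kinds and take the union.
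\end{proof}

Each center has a natural piece in each frame. For a color center, it is an arc of that color. For a vertex center, the bent piece consists of the two stub arcs serving its demand that is not low. The straight piece consists of one of these and an arc serving its low demand. The stubs contain all these arcs except those needed for empty demands.

More generally, we obtain both $(\beta,\gamma)$-frames as soon as we have the following.
\begin{enumerate}[label=(F\arabic*)]
\item A list of $k$ arcs for each demand of each crowded element, with all remainders pairwise disjoint and outside $Z$.
\item A straight family and a bent family of pieces, each saturating all centers, with a center in every piece. Each of their elements is a center, belongs to a stub, or lies outside both $Z$ and the remainders in (F1).
\end{enumerate}
Indeed, each family has at most $9\xi n$ elements. Every element other than a center has lists, whose remainders avoid the pieces. Together these lists are $(6+2,\gamma)$-sparse.

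\begin{lemma}\label{lem:sprinkle}
Fix a set $\Pi$ of at most $\xi n^2$ ordered pairs. Suppose that w.h.p.\ both frames can be selected using only $R^*$ with its times, the times and colors on $\Pi$, and auxiliary random choices. Then w.h.p.\ the frames together with $R(0.7p)$ contain rainbow copies of all oriented cycles of length between $\log^2n$ and $n$.
\end{lemma}
\begin{proof}
Condition on this information. Call an arc \emph{forbidden} if it contains a low element, or if its ordered pair lies in $\Pi$ or carries an arc of $R^*$. W.h.p.\ at most $4\xi n^3$ arcs are forbidden. The remaining pairs are independent, each being conditioned only not to give an arc of $R^*$. So each arc that is not forbidden lies in $R(0.7p)$ with probability at least $0.1p/n\ge L/n^2$.

By Harris's inequality, $\vec G(L)$ has no forbidden arcs and no parallel arcs with probability at least $e^{-5\xi Ln}\ge e^{-n/2}$. Conditioned on this event, its pairs are independent, each carries at most one arc, and each arc has probability at most $L/n^2$. It can therefore be coupled inside $R(0.7p)$. Under this conditioning, Theorem~\ref{thm:frame} fails with probability at most $e^{-n/2}$.
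\end{proof}

Finally, choose a uniformly random set $V_1\subseteq V\setminus Z$ of size $\zeta n$. Call an element \emph{needy} if it is crowded or owns an empty demand.

\begin{lemma}\label{lem:avoid}
Suppose that $d\ge ne^{-C}\to\infty$. For each demand, fix in advance a set of at most $2d$ elements other than its owner. W.h.p., for every needy element and for at least half of $V_1$, each of its sets meets $Z\cup V_1$ in at most $7\zeta d$ elements.
\end{lemma}
\begin{proof}
Condition on Lemma~\ref{lem:counts}(a)--(c). The distribution remains invariant under permutations of $V$ and of $\C$. Condition further on a given element $x$ being needy, or on $x\in V_1$. Then $(Z\cup V_1)\setminus\{x\}$ is uniform given its numbers of vertices and colors, each of which is at most $3\zeta n$. By the hypergeometric Chernoff bound, $x$ violates the conclusion with probability $e^{-\Omega(d)}$. There are $O(d)$ needy elements, so Markov's inequality gives both claims.
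\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:uniform} and~\ref{thm:hit}}\label{sec:proof}

In Theorems~\ref{thm:main} and~\ref{thm:uniform}, we may assume that $\eta\le1$ and, by monotonicity, that $C=np$ equals the stated bound. Then $ne^{-C}=\Theta(d)$. Taking $\alpha_0$ small makes $C$ large and $2dn\le\xi n^2$. Lemma~\ref{lem:short}, applied along subsequences, provides the short cycles. By Lemma~\ref{lem:sprinkle}, each part (i) therefore follows once we find (F1) and (F2).

For the lower bounds, note that a consistently oriented rainbow spanning cycle serves every demand exactly once. It must serve the empty demands with arcs of $D_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) For each demand, fix $d$ arcs of $D_0$ serving it with disjoint remainders. By Lemma~\ref{lem:avoid}, each demand of a needy element retains a matching of at least $(1-7\zeta)d$ remainders outside $Z$. Take one copy of this matching for each empty demand of a center, and $k$ copies for each demand of a crowded element. By Lemma~\ref{lem:counts}, the number of matchings is at most
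\[(3+3\zeta)ne^{-C}=(1+\zeta)e^{-\eta}d\le(1-\eta/2)d.\]
Theorem~\ref{thm:MPS} gives pairwise disjoint representatives. These provide (F1) and the missing arcs of the natural pieces, and hence (F2). Apply Lemma~\ref{lem:sprinkle} with $\Pi=\emptyset$.

(ii) Fix $d+1$ arcs $(x_i,y_i,c_i)$ with no elements in common. Let $D_0$ consist of all arcs that agree with one of them in at least two coordinates. Then $\drb(D_0)\ge d$. Any two arcs associated with the same $i$ serve a common demand, so the cycle uses at most $d+1$ arcs of $D_0$. Each of them serves at most one demand other than the demands $(x_i,\rightarrow)$, $(y_i,\leftarrow)$ and $c_i$. As in Lemma~\ref{lem:counts}(a), w.h.p.\ the number of other empty demands is
\[(3+o(1))(n-d)e^{-C}\ge(1-\alpha_0-o(1))e^\eta d>d+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
(i) Write $C=\log(\sigma n/d)+\eta$, where either $\sigma=3/2$, or $\sigma=1$ and $d/\sqrt n\to\infty$. Designate $d$ out-arcs and $d$ in-arcs of $D_0$ at each vertex, and let $\Pi$ be the set of designated arcs. The probability that $\zeta d$ of the arcs designated at a given vertex have time at most $p$ is at most $(2ep/\zeta)^{\zeta d}=o(1/n)$. Ignore the arcs of $\Pi$ with time at most $p$. The others have independent uniform colors given $R(p)$, $Z$ and $V_1$.

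Put $V_2=V\setminus(Z\cup V_1)$. By Lemma~\ref{lem:avoid}, all needy vertices and half of $V_1$ have at least $(1-8\zeta)d$ of these arcs to $V_2$ and as many from $V_2$. Call these vertices \emph{anchors}. We select arcs between anchors and $V_2$, calling an arc \emph{outward} if its head is in $V_2$ and \emph{inward} otherwise. We impose three restrictions.
\begin{itemize}
\item Each anchor in $V_1$ is used at most once.
\item The end in $V_2$ of an arc selected for (F1) is used by no other selected arc.
\item Within each family of pieces, outward arcs have distinct heads and inward arcs have distinct tails.
\end{itemize}
There will be at most $2\zeta d$ arcs for (F1). In each family there will be at most $(\sigma+\zeta)ne^{-C}\le(1-\eta/2)d$ arcs of each direction. So every available anchor always has at least $\eta d/4$ admissible arcs in each direction.

To serve a vertex demand, reveal the colors of admissible arcs at its owner until we find a color outside $Z$ that has not yet been selected. To serve a color $c$, take admissible arcs at unused anchors in $V_1$, and ask of each in turn only whether its color is $c$. We never repeat a question. We first select the arcs for (F1). Next we serve the empty color centers by outward arcs for the bent family. For the straight family we serve them again, half by outward arcs and half by inward arcs. Last, for the straight family, we serve the remaining empty demands of vertex centers.

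If $\sigma=1$, we make one change for the straight family. To serve an empty color center $c$, we first ask about the admissible arcs, in the assigned direction, that would also serve an unserved empty demand of a vertex center. Only about half of the colors are assigned to each direction, so there are always $\Omega(d)$ such demands and $\Omega(d^2)$ such arcs. This attempt fails with conditional probability $e^{-\Omega(d^2/n)}=o(1)$, and only then do we use $V_1$. W.h.p.\ this happens for $o(d)$ colors. In both cases, each direction is used at most $(\sigma+o(1))ne^{-C}$ times in each family, as promised.

We check that the remaining selections succeed. At unused anchors in $V_1$ there are always at least $\zeta\eta nd/16$ admissible arcs of each direction, and each new question is answered positively with probability at least $1/n$. A color needs at most $k$ arcs in total, so it fails with probability $e^{-\Omega(d)}$. Arcs revealed for a vertex demand have previously been asked only about colors in $Z$, with negative answers. Each therefore has an acceptable color with probability at least $1/2$, and the demand fails with probability $e^{-\Omega(d)}$. There are $O(d)$ demands to serve, so w.h.p.\ all succeed.

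Complete the pieces with stub arcs as before. In the straight family, a vertex of $V_2$ meets at most one incoming and one outgoing selected arc, each prolonged by at most one stub arc. So every piece is consistently oriented and has at most four arcs. In the bent family the selected arcs are disjoint. This gives (F1) and (F2).

(ii) Let $A$ be the part of size $d$. The cycle has only $d$ arcs entering $A$. If $C=\log(n/d)-\eta$, then w.h.p.\ $(1+o(1))(n-d)e^{-C}>d$ vertices outside $A$ have an empty out-demand, so the cycle cannot exist.

Now let $d/\sqrt n\to0$ and $C=\log(3n/2d)-\eta$. W.h.p.\ there are $(2+o(1))e^\eta d$ empty demands. The expected number of arcs of $D_0$ serving at least two of them is $O(dne^{-2C})=O(d^3/n)=o(d)$. The cycle uses at most $2d$ arcs of $D_0$, so w.h.p.\ it can serve only $2d+o(d)$ empty demands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
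Let $\tau$ be the first time at which every demand is served, and take $C=1.1\log n$. W.h.p.\ no demand is empty, so $\tau\le p$. Lemma~\ref{lem:counts}(a), applied with $0.7p$ in place of $p$, gives $\tau>0.7p$ w.h.p. By Lemma~\ref{lem:counts}(b), w.h.p.\ no element is crowded.

The random lists and the natural pieces then form both frames. Each of their arcs lies in $R(0.6p)$ or is the earliest arc serving some demand, so the frames lie in $R(\tau)$. Lemma~\ref{lem:short} and Lemma~\ref{lem:sprinkle} with $\Pi=\emptyset$ show that $R(\tau)$ is universal w.h.p.
\end{proof}

\end{document}
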